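\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Reg}{\operatorname{Reg}}

\begin{document}
\title{Online Secure State Estimation at the Accuracy of the Oracle Kalman Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear Gaussian system is observed through $p$ sensors, up to $k$ of which are controlled by a causal adversary. For $2k$-sparse observable systems, Mishra et al.\ gave an offline estimator whose target is the average error of the Kalman filter on the worst set of $p-k$ sensors. We give an online estimator that matches the Kalman filter on the sensors that are actually unattacked. For every such system we also determine the order of the least possible cumulative excess error over $N$ steps. It is $\Theta(\log N)$ if two candidate sensor sets have different filters with the same error covariance, and it is bounded otherwise. Finally, we show that neither sparse observability nor causality of the adversary can be dropped. In particular, sparse detectability is not enough.
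\end{abstract}

\section{Introduction}
A controller that does not know which of its sensors have been compromised must still produce a state estimate at every step. We ask how much accuracy this ignorance costs when the plant is linear, the noise is Gaussian, and at most $k$ of the $p$ sensors report arbitrary values.

Without noise, the state can be recovered exactly if and only if the system stays observable after any $2k$ sensors are removed \cite{FTD,ST,CWH}. This property is called $2k$-sparse observability. For norm-bounded noise, Nakahira and Mo \cite{NM} showed that the weaker property of $2k$-sparse detectability characterizes when the error can be kept bounded. For Gaussian noise, Liu, Mo and Garone \cite{LMG} designed a resilient estimator that reproduces the Kalman estimate with some probability when there is no attack, and Ren et al.\ \cite{RMCJ} found optimal estimators of a static state under a probability-of-error criterion. Chen et al.\ \cite{CKMY} compete with an oracle Kalman filter when randomly chosen time steps are corrupted. Their bound on the excess error per step depends on the corruption rate and does not vanish with the horizon.

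The closest work is that of Mishra, Shoukry, Karamchandani, Diggavi and Tabuada \cite{MSKDT}, whose model we use. Let $P_S$ be the Kalman error covariance for a sensor set $S$. Their main result \cite[Theorem 3]{MSKDT} states that, under $2k$-sparse observability, the average squared error over a long enough window is with high probability at most
\begin{equation}\label{eq:old}
\max_{|S|=p-k}\tr P_S+\epsilon .
\end{equation}
Their estimator selects a sensor set after seeing the whole window, and no rate is given. The bound refers to the worst set even if only poor sensors are attacked, or none. We know of no later improvement of \eqref{eq:old} in this model. The following instance of the toy problem in \cite{MSKDT} shows what our results add.

\begin{example}\label{ex:toy}
Three sensors observe a scalar random walk in independent Gaussian noise, and at most one is attacked. If the three noise variances are distinct, an online estimator keeps its expected \emph{total} squared error within a constant of that of the Kalman filter on the unattacked sensors, over any horizon. If two variances are equal, the least possible excess over $N$ steps is of order $\log N$. The attack that forces this excess makes one of the two equal sensors copy the other until an innovation of size about $\sqrt{\log N}$ occurs, and then mirror that innovation.
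\end{example}

We prove that this dichotomy holds for every $2k$-sparse observable system. Call the cumulative excess error over the Kalman filter on the unattacked set the \emph{regret}. We construct an online estimator whose regret is $O(\log N)$, and $O(1)$ unless the system has a pair of \emph{twin} sensor sets (Theorem~\ref{thm:main}). When twins exist, every estimator can be forced to have regret $\Omega(\log N)$ (Theorem~\ref{thm:lower}). In particular, the maximum in \eqref{eq:old} can be replaced by the value at the true set, with an explicit rate (Corollary~\ref{cor:avg}).\footnote{Our proofs do not use the results of \cite{MSKDT}. The last step in the proof of Lemma 1 of its arXiv version applies a trace inequality for positive semidefinite matrices to a difference of covariance matrices. Corollary~\ref{cor:avg} establishes \eqref{eq:old} without that step, for a different estimator.}

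The main obstacle is that the estimation error is never observed. A related obstacle makes state regret linear when the model is unknown \cite{YZCDH}. Here no sensor can be trusted, but two candidate sets can be compared through the sensors they share, and the comparison is unbiased whenever \emph{either} set is unattacked. We turn these comparisons into an antisymmetric game.

Several ingredients are borrowed. The bank of Kalman filters, and the use of $n$ future outputs to test a current estimate, come from \cite{MSKDT}. Our screening step is a consistency test in the style of \cite{CWH,NM}. The weights follow the Prod rule \cite{CMS}, with the power step of \cite{GSE} for decreasing learning rates. Learning from antisymmetric comparisons is familiar from dueling bandits \cite{DHSSZ}.

Section~\ref{sec:setup} formulates the problem and proves the lower bound. Section~\ref{sec:alg} presents the estimator and its basic properties, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:nec} shows that the hypotheses are needed. The Appendix contains two Gaussian estimates and the filtering version.

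\section{Setup}\label{sec:setup}
\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\preceq$ for the semidefinite order. A subscript $S\subseteq\{1,\dots,p\}$ selects the rows of $C,y,v$, or the principal submatrix of $R$, indexed by $S$. The letter $c$ denotes positive constants that depend only on the system and on $k$. Its value may change from line to line.

\subsection{System Model}
The plant has state $x(t)\in\mathbb R^n$ and output $y(t)\in\mathbb R^p$:
\[
x(t+1)=Ax(t)+w(t),\qquad y(t)=Cx(t)+v(t)+a(t).
\]
The vectors $x(0)\sim\cN(0,\Pi)$, $w(t)\sim\cN(0,Q)$ and $v(t)\sim\cN(0,R)$ are mutually independent. The known matrices $\Pi,Q,R$ are positive definite, and $R$ is diagonal. Let $\cS$ be the family of all sets of at least $p-k$ sensors. An attack $a$ is \emph{admissible} if it satisfies the following two assumptions.

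\begin{assumption}\label{as:sparse}
There is a fixed unknown set $g\in\cS$ with $a_g(t)=0$ for all $t$.
\end{assumption}
\begin{assumption}\label{as:causal}
There is a filtration $(\cF_t)$ such that $x(0)$ is $\cF_0$-measurable, $(w(t),v_g(t),y(t))$ is $\cF_{t+1}$-measurable, and $(w(t),v_g(t))$ is independent of $\cF_t$.
\end{assumption}

These formalize Assumptions 1--5 of \cite{MSKDT}. The adversary may know the estimator, the state, and all past and present noise. It may not foresee the process noise or the noise of the sensors in $g$.

\subsection{Kalman Predictors and Twin Sets}
The system is \emph{$m$-sparse observable} if $p>m$ and $(A,C_T)$ is observable for every set $T$ of $p-m$ sensors. Outside Section~\ref{sec:nec} we assume $2k$-sparse observability. Thus $(A,C_{S\cap S'})$ is observable for all $S,S'\in\cS$.

We use the following standard facts \cite{AM}. For $X\succeq0$, the expression $(A-KC_S)X(A-KC_S)^\top+Q+KR_SK^\top$ has a unique minimizer $K$ in the semidefinite order, and its minimum is
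\[
\Ric_S(X)=AXA^\top+Q-AXC_S^\top(C_SXC_S^\top+R_S)^{-1}C_SXA^\top .
\]
If $(A,C_S)$ is observable, then $\Ric_S$ has a unique positive semidefinite fixed point $P_S$, and its iterates converge to $P_S$ exponentially fast. The minimizer at $X=P_S$ is $K_S=AP_SC_S^\top(C_SP_SC_S^\top+R_S)^{-1}$, and $F_S=A-K_SC_S$ is Schur stable. No stable observer using sensors of $S$ improves on $P_S$: its steady-state error covariance is $\succeq P_S$. The steady-state predictor is
\[
f_S(0)=0,\qquad f_S(t+1)=Af_S(t)+K_S\big(y_S(t)-C_Sf_S(t)\big).
\]
The oracle error $e(t)=x(t)-f_g(t)$ obeys $e(t+1)=F_ge(t)+w(t)-K_gv_g(t)$. If $f_g^\circ(t)=\E[x(t)\mid y_g(0),\dots,y_g(t-1)]$ is the exact Kalman predictor, the facts above give
\begin{equation}\label{eq:transient}
\sum_{t\ge0}\big|\E|e(t)|^2-\tr P_g\big|\le c,\qquad \sum_{t\ge0}\E|f_g(t)-f_g^\circ(t)|^2\le c .
\end{equation}

\begin{definition}[Twins]
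Sets $S,S'\in\cS$ are \emph{twins} if $P_S=P_{S'}\ne P_{S\cap S'}$. We put $\chi=1$ if the system has twins, and $\chi=0$ otherwise.
\end{definition}

\begin{lemma}\label{lem:twins}
(i) If $P_S=P_{S'}$ and $S,S'$ are not twins, then $f_S=f_{S'}$ for every output sequence.
(ii) Suppose that $A$ is invertible and $C$ has no zero row. Then distinct $S,S'\in\cS$ are twins if and only if $\mathcal I_S=\mathcal I_{S'}$, where $\mathcal I_S=C_S^\top R_S^{-1}C_S$.
\end{lemma}
\begin{proof}
Let $T=S\cap S'$. In (i), the gain $K_T$ padded with zero columns attains $\Ric_T(P_T)=P_S=\Ric_S(P_S)$, so it equals $K_S$. Hence $f_S=f_T$, and likewise $f_{S'}=f_T$.

In (ii), the equation $P_S=Q+A(P_S^{-1}+\mathcal I_S)^{-1}A^\top$ shows that $P_S$ and $\mathcal I_S$ determine each other. One of $S,S'$ strictly contains $T$, and its information matrix differs from $\mathcal I_T$.
\end{proof}
In the situation of (ii), twins occur only when the precisions $1/R_{ii}$ lie on finitely many hyperplanes. Two identical sensors produce twins whenever $k\ge1$.

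\subsection{Optimal Regret Problem}
An \emph{online estimator} computes $\hat x(t)$ from $y(0),\dots,y(t-1)$, possibly with private randomness. Fix $t_1\ge n$ and the window $G=\{t_1,\dots,t_1+N-1\}$. Define
\[
\Reg_N=\sum_{t\in G}\big(|x(t)-\hat x(t)|^2-|e(t)|^2\big),\qquad \Reg_N^\star=\inf_{\hat x}\ \sup_{g,\,a}\ \E\Reg_N ,
\]
where the supremum is over admissible attacks. By \eqref{eq:transient}, using the exact Kalman predictor or $N\tr P_g$ as the benchmark changes $\E\Reg_N$ by at most $c$.

\begin{problem}\label{prob}
Find the order of growth of $\Reg_N^\star$, and an estimator that attains it without knowing $N$.
\end{problem}

\begin{theorem}[Impossibility]\label{thm:lower}
Every $2k$-sparse observable system satisfies $\Reg_N^\star\ge c^{-1}\chi\log N-c$.
\end{theorem}
\begin{proof}
We use attacks in which $y(t)$ is a function of $y_g(0),\dots,y_g(t)$ and of independent randomness. These are admissible. For such attacks $\E|x-\hat x|^2=\E|x-f_g^\circ|^2+\E|\hat x-f_g^\circ|^2$, so \eqref{eq:transient} gives
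\begin{equation}\label{eq:noleak}
\E\Reg_N\ge\frac12\sum_{t\in G}\E|\hat x(t)-f_g(t)|^2-c .
\end{equation}
This settles the case $\chi=0$. Now let $S,S'$ be twins, $T=S\cap S'$ and $P=P_S=P_{S'}$.

\emph{Splitting the innovation.} Suppose first that $\Pi=P$. If $g=S$, the innovations $\nu_S(t)=y_S(t)-C_Sf_S(t)$ are i.i.d.\ $\cN(0,C_SPC_S^\top+R_S)$. Let $\nu_T$ be the subvector of $\nu_S$ indexed by $T$, and put
\[
\zeta_S=K_S\nu_S-APC_T^\top(C_TPC_T^\top+R_T)^{-1}\nu_T .
\]
Since $\E[K_S\nu_S\nu_T^\top]=APC_T^\top$, the vector $\zeta_S$ is independent of $\nu_T$. Its covariance is $\Lambda=\Ric_T(P)-\Ric_S(P)=\Ric_T(P)-P$. We have $\Lambda\neq0$ because $P\ne P_T$. The same construction for $S'$ gives the same law for the pair $(\nu_T,\zeta_{S'})$.

\emph{The attack.} Let $r^2=\|\Lambda\|\log N$. Put $\phi_t(\zeta)=-\zeta$ if $t\ge t_1$ and $|\zeta|>r$, and $\phi_t(\zeta)=\zeta$ otherwise. Let $\tau$ be the first $t\ge t_1$ with $|\zeta_S(t)|>r$.

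When $g=S$, the adversary acts as follows at each time $t\le\tau$. It draws $\nu_{S'}\sim\cN(0,C_{S'}PC_{S'}^\top+R_{S'})$ conditionally on $(\nu_T,\zeta_{S'})=(\nu_T(t),\phi_t(\zeta_S(t)))$. It then makes the sensors in $S'\setminus S$ report the corresponding entries of $C_{S'}f_{S'}(t)+\nu_{S'}$. All other attacked outputs, including those after $\tau$, are zero. When $g=S'$, the roles of $S$ and $S'$ are exchanged. By induction,
\[
f_S(t)=f_{S'}(t)\quad(t\le\tau),\qquad |f_S(\tau+1)-f_{S'}(\tau+1)|=2|\zeta_S(\tau)|>2r .
\]

Consider a step $t\le\tau$ under either hypothesis. Given the past, $\nu_T$ is independent of $(\zeta_S,\zeta_{S'})$. Given these three vectors, $\nu_S$ and $\nu_{S'}$ are independent and follow their Gaussian conditional laws. The map $\phi_t$ is an involution that preserves $\cN(0,\Lambda)$, so $(\zeta_S,\zeta_{S'})$ has the same law under both hypotheses. Hence so does $(\tau,y(0),\dots,y(\tau))$.

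\emph{The loss.} Each step from $t_1$ on has $|\zeta_S|>r$ with probability at least $\PP(|\cN(0,1)|>\sqrt{\log N})=N^{-1/2-o(1)}$. Thus $\PP(\tau+1\in G)\to1$. The estimate $\hat x(\tau+1)$ is at distance at least $r$ from $f_S(\tau+1)$ or from $f_{S'}(\tau+1)$. For large $N$, there is therefore a choice of $g\in\{S,S'\}$ for which the event
\[
\mathcal E=\{\tau+1\in G,\ |\hat x(\tau+1)-f_g(\tau+1)|\ge r\}
\]
has probability at least $2/5$.

For general $\Pi$, use the same attack. Choose a ball of $\cN(0,P)$-measure $9/10$. On it, the density of $\cN(0,\Pi)$ is at least $1/c$ times that of $\cN(0,P)$. Hence $\PP(\mathcal E)\ge 3/(10c)$, and \eqref{eq:noleak} completes the proof.
\end{proof}

\section{Pairwise Comparisons and the Online Estimator}\label{sec:alg}
\subsection{Proxies for the State}
For $|T|\ge p-2k$, let $\mathcal O_T$ stack $C_T,C_TA,\dots,C_TA^{n-1}$, and let $\bar y_T(t)$ stack $y_T(t),\dots,y_T(t+n-1)$. Define
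\[
z_T(t)=(\mathcal O_T^\top\mathcal O_T)^{-1}\mathcal O_T^\top\bar y_T(t).
\]
This vector is available when $\hat x(t+n)$ is computed. If $T\subseteq g$, then $z_T(t)-x(t)$ is a fixed linear function of $(w,v_T)$ at times $t,\dots,t+n-1$. It is therefore independent of $\cF_t$ and $\cF_{t+n}$-measurable, with a known law $\cN(0,\Xi_T)$. This applies to $T=S\cap S'$ as soon as one of $S,S'$ equals $g$.

\subsection{The Algorithm}
The estimator has parameters $\beta\ge1$, $\gamma\in(0,1/60]$, $\lambda\ge0$ and $L\in\mathbb N$. It partitions $\cS$ into $M$ \emph{classes} as follows.
\begin{itemize}
\item If $\chi=1$, every class is a single set, $\lambda=0$ and $L=1$.
\item If $\chi=0$, the classes are the level sets of $S\mapsto P_S$, and $\lambda=\gamma$.
\end{itemize}
By Lemma~\ref{lem:twins}(i), the sets in a class $\alpha$ share a predictor $f_\alpha$ and a covariance $P_\alpha$. The proofs choose $\beta$ large, then $\gamma$ small, and then (if $\chi=0$) $L$ large. These choices depend only on the system and on $k$.

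To absorb the delay of the proxies, we run $n$ copies of Algorithm~\ref{alg}, one for each residue of $t\ge t_1$ modulo $n$. The times served by a copy are its \emph{rounds}, and block $j=1,2,\dots$ consists of its $j$th group of $L$ consecutive rounds. Put
\[
b_j^2=\beta\log(j+2),\qquad \eta_j=\frac{\gamma}{11Lb_j^2},\qquad \theta_j=\frac{\eta_{j+1}}{\eta_j}.
\]
Then $b_j\ge1$, $3/4\le\theta_j<1$ and $1-\theta_j\le1/j$.

In each round the algorithm forms screened predictions $h_\alpha$ and outputs a convex combination $\hat x$ of them. For $S\in\alpha$ and $S'\in\alpha'$, let $z=z_{S\cap S'}(t)$ and $\bar h=(h_\alpha+h_{\alpha'})/2$. The payoff of $S'$ against $S$ is
\begin{equation}\label{eq:D}
D_t(S,S')=\langle\hat x+\bar h-2z,\,h_\alpha-h_{\alpha'}\rangle
+\lambda\tr\Big[(P_{\alpha'}-P_\alpha)\Big((z-\bar h)(z-\bar h)^\top-\Xi_{S\cap S'}-\tfrac12(P_\alpha+P_{\alpha'})\Big)\Big].
\end{equation}
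It is antisymmetric in $(S,S')$, and it vanishes if $\alpha=\alpha'$. The first term compares the two predictions. The second penalizes a set whose predictions imitate those of $g$ although its nominal covariance is different.

\begin{algorithm}[h]
\caption{\textsc{Compare-and-Mix} (one copy)}\label{alg}
\begin{algorithmic}[1]
\STATE $\pi_\alpha(1):=1/M$ for every class $\alpha$.
\FOR{$j=1,2,\dots$}
\FOR{each round $t$ of block $j$}
\STATE $\rho_\alpha:=\min_{S\in\alpha}\max_{S'\in\cS}|f_\alpha(t)-A^nz_{S\cap S'}(t-n)|$; let $\alpha^*$ minimize $\rho_\alpha$.
\STATE $h_\alpha:=f_\alpha(t)$ if $\rho_\alpha\le b_j$, and $h_\alpha:=f_{\alpha^*}(t)$ otherwise.
\STATE Output $\hat x(t):=\sum_\alpha\pi_\alpha(j)h_\alpha$.
\STATE Before the next round, compute $\bar D_t(S,S')$ by clipping \eqref{eq:D} to $[-11b_j^2,11b_j^2]$.
\ENDFOR
\STATE $V(\alpha,\alpha'):=\max_{S'\in\alpha'}\min_{S\in\alpha}\sum_{t\in\text{block }j}\bar D_t(S,S')$ and $r_{\alpha'}(j):=\sum_\alpha\pi_\alpha(j)V(\alpha,\alpha')$.
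\STATE $\tilde\pi_\alpha:=\pi_\alpha(j)\big(1+\eta_jr_\alpha(j)\big)$ and $\pi_\alpha(j+1):=\tilde\pi_\alpha^{\theta_j}\big/\sum_{\alpha'}\tilde\pi_{\alpha'}^{\theta_j}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Performance Guarantees}
Fix an admissible attack and one copy of the algorithm. Sums over $t$ run over the rounds of this copy in $G$, which form blocks $1,\dots,J$. If the last block is incomplete, we apply the update to its rounds in $G$ only; this changes no output in $G$. Let $\alpha_0$ be the class of $g$, and put
\[
u_j=1-\pi_{\alpha_0}(j),\qquad W=\sum_{j\le J}\frac1{\eta_j}\log\big(1+\eta_jr_{\alpha_0}(j)\big).
\]

Constants $\Gamma$ may depend on the system and on the parameters, but not on $N$, $t_1$ or the attack. Constants $c$ never depend on $L$, and depend on $\gamma$ only after it has been fixed. We write $X\lesssim Y$ if
\[
\PP\big(X-Y>\Gamma\log(2/\delta)\big)\le\delta\qquad\text{for all }\delta\in(0,1).
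\]
A bounded number of such relations can be added, by the union bound.

The first lemma is deterministic.

\begin{lemma}\label{lem:weights}
We have
\[
W\le\frac{\log M}{\eta_{J+1}},\qquad W\le\Gamma+\sum_{j\le J}u_j,\qquad u_{j+1}\le3u_j+\frac{3M^2}{j^2}.
\]
\end{lemma}
\begin{proof}
Antisymmetry and the inequality $\max\min\le\min\max$ give $V(\alpha,\alpha')+V(\alpha',\alpha)\le0$. Hence $\sum_\alpha\pi_\alpha r_\alpha\le0$. Also $\eta_j|V|\le\gamma$, so the $\tilde\pi_\alpha$ are positive and have total mass in $[1-\gamma,1]$.

Let $\Phi_j=-\eta_j^{-1}\log\pi_{\alpha_0}(j)\ge0$ and $H_j=\log\sum_\alpha\tilde\pi_\alpha^{\theta_j}$. The update gives
\[
\Phi_{j+1}=\Phi_j-\eta_j^{-1}\log(1+\eta_jr_{\alpha_0}(j))+\eta_{j+1}^{-1}H_j,
\qquad\text{so}\qquad W\le\frac{\log M}{\eta_1}+\sum_{j\le J}\frac{H_j}{\eta_{j+1}} .
\]
H\"older's inequality gives $H_j\le(1-\theta_j)\log M$. Since $(1-\theta_j)/\eta_{j+1}=1/\eta_{j+1}-1/\eta_j$, the first bound follows.

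For $0<s\le1$ and $3/4\le\theta\le1$,
\[
s^\theta-s\le(1-\theta)s^{3/4}\log(1/s)\le2(1-\theta)\min\{\sqrt s,\,1-s\}.
\]
We have $\tilde\pi_\alpha\le2u_j$ for $\alpha\neq\alpha_0$. Since $V(\alpha_0,\alpha_0)=0$, we also have $1-\tilde\pi_{\alpha_0}\le2u_j$. Therefore
\begin{equation}\label{eq:temper}
H_j\le\sum_\alpha(\tilde\pi_\alpha^{\theta_j}-\tilde\pi_\alpha)\le3M(1-\theta_j)\sqrt{u_j}.
\end{equation}
As $1/\eta_{j+1}-1/\eta_j\le\Gamma/j$, we get $H_j/\eta_{j+1}\le\Gamma\sqrt{u_j}/j\le u_j+\Gamma^2/j^2$. This gives the second bound. Finally, \eqref{eq:temper} yields
\[
(1-\gamma)u_{j+1}\le(1+\gamma)u_j+3M\sqrt{u_j}/j\le(2+\gamma)u_j+9M^2/(4j^2),
\]
which gives the third.
\end{proof}

Next we isolate the rounds with unusually large noise. Put $\xi_S(t)=z_{S\cap g}(t)-x(t)$. Let $\omega(t)$ be the norm of the vector that stacks $e(t)$ and, for all $S\in\cS$, the vectors $\xi_S(t)$ and $x(t)-A^nz_{S\cap g}(t-n)$. This Gaussian vector does not depend on the attack. A round $t$ of block $j$ is \emph{regular} if $\omega(t)\le b_j/2$. Let $\Omega$ be the sum of $\omega(t)^2$ over the irregular rounds.

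\begin{lemma}\label{lem:rare}
If $\beta$ is large enough, then $\Omega\lesssim0$.
\end{lemma}
The proof is in Appendix~\ref{app:rare}.

In a given round, let $d_\alpha=h_\alpha-f_g(t)$ and $\bar d=\sum_\alpha\pi_\alpha d_\alpha=\hat x(t)-f_g(t)$. These vectors are $\cF_t$-measurable. For $S\in\alpha\ne\alpha_0$, write $d=d_\alpha$, $\xi=\xi_S(t)$, $\Xi=\Xi_{S\cap g}$ and $\Delta=P_g-P_\alpha$. Define
\begin{align}
\psi&=(e+\xi-d/2)^\top\Delta(e+\xi-d/2)-\tr[\Delta(P_g+\Xi)]+\tfrac12\|\Delta\|_F^2,\label{eq:psi}\\
\sigma_t(S)&=(\tfrac12-5\gamma)|d|^2-2\langle\xi,d\rangle+\lambda\psi-\gamma\lambda|\psi|.\label{eq:sigma}
\end{align}
The next lemma shows that the gain $W$ of the true class covers the regret, with a surplus measured by $\sigma_t$.

\begin{lemma}\label{lem:key}
If $\gamma$ is small enough, then
\[
\sum_t\big(|x(t)-\hat x(t)|^2-|e(t)|^2\big)\le W-U+c\,\Omega,
\qquad\text{where}\quad
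U=\sum_{j\le J}\sum_{\alpha\ne\alpha_0}\pi_\alpha(j)\min_{S\in\alpha}\sum_{t\in\text{block }j}\sigma_t(S).
\]
\end{lemma}
\begin{proof}
Work in block $j$ and drop the index $j$. If $S,S'$ attain the minima defining $\rho_\alpha,\rho_{\alpha'}$, comparison with $A^nz_{S\cap S'}(t-n)$ gives $|f_\alpha-f_{\alpha'}|\le\rho_\alpha+\rho_{\alpha'}$. Taking $S=g$ shows that $\rho_{\alpha_0}\le2\omega$. Every $h_\alpha$ equals some $f_{\alpha'}$ with $\rho_{\alpha'}\le\max\{b,\rho_{\alpha_0}\}$. Hence
\begin{equation}\label{eq:dbound}
|d_\alpha|\le\max\{b,2\omega\}+2\omega .
\end{equation}

In a regular round, $d_{\alpha_0}=0$ and $|d_\alpha|\le2b$. Substituting $z=f_g+e+\xi$ in \eqref{eq:D} gives
\[
D_t(S,g)=\langle\bar d+d/2-2e-2\xi,\,d\rangle+\lambda\psi .
\]
The first term has absolute value at most $5b|d|\le10b^2$. Since $|\psi|\le cb^2$, we have $\lambda|\psi|\le b^2$ for small $\gamma$. Thus no clipping occurs, and $D_t(S,g)^2\le50b^2|d|^2+2b^2\lambda|\psi|$. As $\eta L=\gamma/(11b^2)$, it follows that
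\begin{equation}\label{eq:round}
\bar D_t(S,g)-\eta L\bar D_t(S,g)^2\ge\langle\bar d-2e,d_\alpha\rangle+\sigma_t(S).
\end{equation}

In an irregular round, $1\le b<2\omega$ and $|d_\alpha|\le4\omega$ by \eqref{eq:dbound}. Both sides of \eqref{eq:round}, and also $\langle\bar d-2e,d_{\alpha_0}\rangle$, are then at most $c\,\omega^2$ in absolute value.

We now use concavity of the logarithm, the bound $V(\alpha,\alpha_0)\ge\min_{S\in\alpha}\sum_t\bar D_t(S,g)$, the inequality $\log(1+s)\ge s-s^2$ for $|s|\le1/2$, and Cauchy--Schwarz. Together they give
\[
\frac1\eta\log(1+\eta r_{\alpha_0})\ge\sum_{\alpha\ne\alpha_0}\pi_\alpha\min_{S\in\alpha}\sum_{t\in\text{block }j}\big(\bar D_t(S,g)-\eta L\bar D_t(S,g)^2\big).
\]
Insert \eqref{eq:round} and sum over blocks. The claim follows because
$\sum_\alpha\pi_\alpha\langle\bar d-2e,d_\alpha\rangle=|e-\bar d|^2-|e|^2=|x-\hat x|^2-|e|^2$.
\end{proof}

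The proxy noise is controlled by the quadratic term in \eqref{eq:sigma}. Since $d_\alpha$ is $\cF_t$-measurable and $\xi_S(t)$ is Gaussian and independent of $\cF_t$, there is $\vartheta>0$, depending only on the matrices $\Xi_T$, such that
\begin{equation}\label{eq:mgf}
\E\Big[\exp\Big(\vartheta\big(2\langle\xi_S,d_\alpha\rangle-\tfrac14|d_\alpha|^2\big)\Big)\,\Big|\,\cF_t\Big]
=\exp\Big(2\vartheta^2d_\alpha^\top\Xi_{S\cap g}\,d_\alpha-\tfrac\vartheta4|d_\alpha|^2\Big)\le1 .
\end{equation}

When there are no twins, every wrong class yields a surplus proportional to the length of the block. Let $m_j\le L$ be the number of rounds in block $j$. Let $e_j$ and $\cG_j$ be the values of $e(t)$ and $\cF_t$ at its first round, and put $F=F_g^n$.

\begin{lemma}\label{lem:surplus}
Let $\chi=0$, and fix $\gamma$ small enough. There is $\kappa>0$, independent of $L$, and there are $\cG_{j+1}$-measurable variables $Z_j\ge|e_{j+1}-F^Le_j|^2$ with $\E[e^{Z_j/c}\mid\cG_j]\le2$, such that for all $S\notin\alpha_0$
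\[
\sum_{t\in\text{block }j}\sigma_t(S)\ge\kappa m_j-Z_j-c|e_j|^2 .
\]
\end{lemma}
The proof is in Appendix~\ref{app:surplus}.

\section{Secure State Estimation with Optimal Regret}\label{sec:main}
We can now solve Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
Let the system be $2k$-sparse observable. There are parameters for Algorithm~\ref{alg} and a constant $\Gamma$, all depending only on the system and on $k$, such that for every admissible attack, every $t_1\ge n$, $N\ge1$ and $\delta\in(0,1)$,
\begin{equation}\label{eq:main}
\PP\Big(\Reg_N\le\Gamma\big(\chi\log N+\log(2/\delta)\big)\Big)\ge1-\delta .
\end{equation}
Consequently,
\[
\Reg_N^\star=\begin{cases}\Theta(\log N)&\text{if the system has twins},\\ O(1)&\text{otherwise.}\end{cases}
\]
\end{theorem}
\begin{proof}
There are $n$ copies, so by Lemmas~\ref{lem:rare} and~\ref{lem:key} it suffices to show that $W-U\lesssim\Gamma\chi\log N$ for each copy.

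\emph{Case $\chi=1$.} Here classes are single sets, blocks are single rounds, and $\sigma_t(S)\ge\frac14|d|^2-2\langle\xi,d\rangle$. By \eqref{eq:mgf} and convexity of the exponential, each round contributes to $e^{-\vartheta U}$ a factor of conditional mean at most one. Hence $\E e^{-\vartheta U}\le1$ and $-U\lesssim0$. Lemma~\ref{lem:weights} gives $W\le(11\beta/\gamma)\log M\log(N+3)$.

\emph{Case $\chi=0$.} By Lemma~\ref{lem:surplus},
\begin{equation}\label{eq:U}
-U\le-\kappa L\sum_{j\le J}u_j+\kappa L+\sum_{j\le J}u_jZ_j+cX,\qquad X=\sum_{j\le J}u_j|e_j|^2 .
\end{equation}
The weight $u_j\in[0,1]$ is $\cG_j$-measurable, so Jensen's inequality gives $\E[e^{u_jZ_j/c}\mid\cG_j]\le2^{u_j}\le e^{u_j}$. Iterating this bound and applying Markov's inequality, we obtain
\begin{equation}\label{eq:uZ}
\sum_{j\le J}u_jZ_j\lesssim c\sum_{j\le J}u_j .
\end{equation}

Take $L$ so large that $\|F^L\|^2\le1/12$. Then $|e_{j+1}|^2\le|e_j|^2/6+2Z_j$. Together with the third bound of Lemma~\ref{lem:weights}, this gives
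\[
X\le|e_1|^2+\frac X2+6\sum_{j<J}u_jZ_j+3M^2\sum_{j<J}\frac{|e_{j+1}|^2}{j^2}.
\]
The vectors $e_j$ are centered Gaussian with uniformly bounded covariances. By convexity of the exponential, the first and last terms on the right are $\lesssim0$. Hence $X\lesssim c\sum_ju_j$ by \eqref{eq:uZ}.

Substituting in \eqref{eq:U} and using the second bound of Lemma~\ref{lem:weights}, we find
\[
W-U\lesssim(1+c-\kappa L)\sum_{j\le J}u_j .
\]
Neither $c$ nor $\kappa$ depends on $L$. Choosing $L\ge(1+c)/\kappa$ gives $W-U\lesssim0$.

This proves \eqref{eq:main}. Integrating the tail gives $\E\Reg_N\le\Gamma(\chi\log N+2)$. The matching lower bound is Theorem~\ref{thm:lower}.
\end{proof}

The next corollary states the guarantee in the form used in \cite{MSKDT}.

\begin{corollary}\label{cor:avg}
Under the hypotheses of Theorem~\ref{thm:main}, with probability at least $1-\delta$,
\[
\frac1N\sum_{t\in G}|x(t)-\hat x(t)|^2\le\tr P_g+\Gamma\sqrt{\frac{\log(2/\delta)}N}+\Gamma\,\frac{\log(2N/\delta)}N .
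\]
\end{corollary}
\begin{proof}
Since $F_g$ is stable, $\sum_{t\in G}|e(t)|^2$ is a quadratic form in a standard Gaussian vector, with norm at most $c$ and rank at most $nN$. Its mean is at most $N\tr P_g+c$. Apply Chernoff's bound with \eqref{eq:quad} from the Appendix, and add \eqref{eq:main}.
\end{proof}

Since $\tr P_g\le\max_{|S|=p-k}\tr P_S$, this implies \eqref{eq:old}. If no sensor is attacked, $g$ is the set of all sensors, and the same estimator attains the accuracy of the full Kalman filter.

\section{Necessity of the Assumptions}\label{sec:nec}
In view of \cite{NM}, one might expect Theorem~\ref{thm:main} to hold under $2k$-sparse detectability. It does not. For invertible $A$, the next theorem shows that $2k$-sparse observability is exactly the condition for sublinear regret under all noise covariances. We assume $k$-sparse observability so that the predictors $f_S$ are defined.

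\begin{theorem}\label{thm:nec}
Let $A$ be invertible, and let the system be $k$-sparse observable but not $2k$-sparse observable. Then there are $Q\succ0$ and $R=\varepsilon I\succ0$ for which $\Reg_N^\star\ge c^{-1}N-c$.
\end{theorem}
\begin{proof}
Choose a set $T$ of $\max\{p-2k,0\}$ sensors whose unobservable subspace $\mathcal U$ is nonzero. Choose $S,S'\in\cS$ with $S\cap S'=T$ and $S\cup S'=\{1,\dots,p\}$. Let $E$ be the orthogonal projector onto $\mathcal U$. Take $Q=E+\varepsilon I$ and $R=\varepsilon I$, with $0<\varepsilon\le1$.

Define $\tilde x(0)=0$ and $\tilde x(t+1)=A\tilde x(t)+Ew(t)$, so that $\tilde x(t)\in\mathcal U$. The process $x'=x-2\tilde x$ is the state driven by the noise $(I-2E)w$, which has the same law as $w$. Moreover $C_Tx'=C_Tx$. Consider the outputs
\[
y_S=C_Sx+v_S,\qquad y_{S'}=C_{S'}x'+v_{S'} .
\]
They arise from an admissible attack with state $x$ and $g=S$, and also from one with state $x'$ and $g=S'$. For any estimate, $\frac12(|x-\hat x|^2+|x'-\hat x|^2)\ge|\tilde x|^2$. Averaged over the two scenarios, the mean squared error at time $t$ is therefore at least $\tr\Sigma_t$, where $\Sigma_t=\sum_{i<t}A^iE(A^i)^\top$.

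If $A$ is not stable on $\mathcal U$, then $\tr\Sigma_t\to\infty$ and the claim follows. Otherwise $\Sigma_t$ converges exponentially fast to a matrix $\Sigma=A\Sigma A^\top+E$ with range $\mathcal U$. It then suffices to show that $\tr P_S$ and $\tr P_{S'}$ are less than $\tr\Sigma$ for small $\varepsilon$.

In this case $(A,C_T)$ is detectable. Fix a gain $K$ with $A-KC_T$ stable. This matrix agrees with $A$ on $\mathcal U$, so the corresponding observer has steady-state covariance $X_\varepsilon=\Sigma+\varepsilon\Sigma'$, with $\Sigma'$ independent of $\varepsilon$. Hence $P_S\preceq X_\varepsilon$. The Riccati map is monotone in its argument and in $R$, so
\[
P_S\preceq AX_\varepsilon A^\top+Q-AX_\varepsilon C_S^\top(C_SX_\varepsilon C_S^\top+I)^{-1}C_SX_\varepsilon A^\top .
\]
As $\varepsilon\to0$, the right side tends to $\Sigma-A\Sigma C_S^\top(C_S\Sigma C_S^\top+I)^{-1}C_S\Sigma A^\top$. The subtracted term is nonzero, because $A$ is invertible and observability of $(A,C_S)$ forces $C_S\mathcal U\neq\{0\}$. The same argument applies to $S'$.
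\end{proof}

Our last example has isotropic noise, as in \cite{MSKDT}. It shows that even the weaker bound \eqref{eq:old} fails, for offline estimators too, under sparse detectability or without Assumption~\ref{as:causal}.

\begin{example}
Let $A=1/2$, $Q=1$, $\Pi=4/3$, $C=(\varepsilon,1,1)^\top$, $R=I$ and $k=1$, with $0\le\varepsilon\le1/10$. Sensor 2 or sensor 3 alone gives a prediction error $P=1+P/(4+4P)<5/4$. Hence $P_S<5/4$ for all $S\in\cS$.

Work on the times $0,\dots,t_1+N-1$. Let $m$ be the conditional mean of the trajectory $x$ given the whole record of sensor 1, and put $\tilde x=x-m$. The triple $(m-\tilde x,y_1,-v_2)$ has the same law as $(m+\tilde x,y_1,v_2)$. Thus the outputs $(y_1,y_2,2m-y_2)$ arise both from the state $m+\tilde x$ with sensor 3 attacked, and from the state $m-\tilde x$ with sensor 2 attacked. The two squared errors of any estimate average to at least $\tilde x(t)^2$.

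The covariance matrix $\Sigma_x$ of the trajectory has diagonal entries $4/3$ and norm at most $4$. The covariance of $\tilde x$ is $(\Sigma_x^{-1}+\varepsilon^2I)^{-1}\succeq\Sigma_x/(1+4\varepsilon^2)$, so $\E\tilde x(t)^2>1.28$. By \eqref{eq:quad}, in one of the two scenarios the average error exceeds $1.27>5/4$ with probability at least $1/2-o(1)$.

For $\varepsilon=0$ we have $m=0$, so the attack is admissible, and the system is $2$-sparse detectable. For $\varepsilon>0$ the system is $2$-sparse observable, but the attack uses future noise.
\end{example}

We have determined the order of the optimal regret, but not its leading constant. We also leave open the optimal error for a given pair $(Q,R)$ when sparse observability fails. Like the exhaustive search of \cite{MSKDT}, our estimator runs one filter for each candidate set, and it makes $O(|\cS|^2)$ comparisons per step.

\appendix
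Let $\zeta$ be a standard Gaussian vector. We use two standard bounds. If $H$ is symmetric and $|\vartheta|\le1/(4\|H\|)$, then diagonalizing $H$ gives
\begin{equation}\label{eq:quad}
\E\exp\big(\vartheta(\zeta^\top H\zeta-\tr H)\big)\le\exp\big(2\vartheta^2\|H\|^2\operatorname{rank}H\big).
\end{equation}
If $\varphi$ is $\ell$-Lipschitz, then \cite[Theorem 5.6]{BLM} gives, for $s>0$,
\begin{equation}\label{eq:lip}
\PP\big(\varphi(\zeta)>\E\varphi(\zeta)+\ell\sqrt{2s}\big)\le e^{-s}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:rare}}\label{app:rare}
The stacked vector that defines $\omega(t)$ is obtained from $x(0),w,v_g$ through the stable recursion for $e$ and through fixed moving sums. The linear map from the standardized noise to the whole sequence of these vectors therefore has operator norm at most $c$, uniformly in the horizon. In particular, $\PP(\omega(t)>s)\le2e^{-s^2/c_0}$ for a system constant $c_0$, which we take valid for all $g$.

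Choose $\beta\ge32c_0$. For a round $t$ of block $j$,
\[
\E\big(\omega(t)-b_j/4\big)_+^2=\int_0^\infty2s\,\PP\big(\omega(t)>b_j/4+s\big)\,ds\le2c_0e^{-b_j^2/(16c_0)}\le\frac{2c_0}{(j+2)^2}.
\]
Let $\varphi^2=\sum_{j\le J}\sum_{t\in\text{block }j}(\omega(t)-b_j/4)_+^2$ with $\varphi\ge0$. Then $\E\varphi^2\le cL$, and $\varphi$ is a $c$-Lipschitz function of the standardized noise. So \eqref{eq:lip} gives $\varphi^2\lesssim0$. In an irregular round $\omega-b_j/4\ge\omega/2$, and hence $\Omega\le4\varphi^2$. \qed

\subsection{Proof of Lemma~\ref{lem:surplus}}\label{app:surplus}
Let $\mu>0$ be the least value of $\|P_\alpha-P_{\alpha'}\|_F$ over distinct classes. (If there is only one class, take $\mu=1$; the displayed claim is then vacuous.) Fix $S\in\alpha\ne\alpha_0$, and number the rounds of block $j$ by $i=0,\dots,m_j-1$. In round $i$, write
\[
e+\xi-d/2=s_i+q_i,\qquad s_i=e-F^ie_j+\xi,\qquad q_i=F^ie_j-d/2 .
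\]
The vector $s_i$ is a linear function of the noise entering during the block, so it is independent of $\cG_j$. Its covariance is $P_g+\Xi-F^iP_g(F^i)^\top$.

Recall that $\lambda=\gamma$. Expand \eqref{eq:psi}, and use $|\psi|\le c(1+|s_i|^2+|q_i|^2)$ and Young's inequality. For small $\gamma$ this gives
\[
\gamma\psi-\gamma^2|\psi|\ge Y_i-\tfrac13|q_i|^2,\qquad
Y_i=\gamma\Big(s_i^\top\Delta s_i-\tr[\Delta(P_g+\Xi)]+\tfrac12\mu^2\Big)-c\gamma^2(1+|s_i|^2),
\]
with $c$ independent of $\gamma$. Since $|q_i|^2\le2|F^ie_j|^2+|d|^2/2$ and $\gamma\le1/60$, equation \eqref{eq:sigma} yields
\begin{equation}\label{eq:split}
\sigma_t(S)\ge\Big(\tfrac14|d|^2-2\langle\xi,d\rangle\Big)+Y_i-|F^ie_j|^2 .
\end{equation}
Moreover $\E Y_i\ge\gamma\mu^2/2-c\gamma^2-c\|F^i\|^2$. Fix $\gamma$ so small that $c\gamma\le\mu^2/4$, and put $\kappa=\gamma\mu^2/8$. Then $\E\sum_iY_i\ge2\kappa m_j-c$.

We now sum \eqref{eq:split} over the block. The last term contributes at least $-c|e_j|^2$. Define
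\[
Z'_S=\sum_{t\in\text{block }j}\Big(2\langle\xi,d\rangle-\tfrac14|d|^2\Big),\qquad Z''_S=\kappa m_j-\sum_iY_i .
\]
Iterating \eqref{eq:mgf} gives $\E[e^{\vartheta Z'_S}\mid\cG_j]\le1$. Up to a constant, $\sum_iY_i$ is a quadratic form in the standardized noise of the block. Its rank is at most $nm_j$, and its norm is at most $c$ because $F_g$ is stable. By \eqref{eq:quad}, for some $\vartheta'>0$ independent of $L$,
\[
\E[e^{\vartheta'Z''_S}\mid\cG_j]\le\exp\big(c\vartheta'-\vartheta'\kappa m_j+c\vartheta'^2m_j\big)\le c .
\]
Finally, $e_{j+1}-F^Le_j$ is centered Gaussian, independent of $\cG_j$, with covariance $\preceq P_g$. Put
\[
Z_j=|e_{j+1}-F^Le_j|^2+\sum_{S\notin\alpha_0}\big((Z'_S)_++(Z''_S)_+\big).
\]
This is a sum of a bounded number of $\cG_{j+1}$-measurable terms, each with a conditional exponential moment bounded independently of $L$. The H\"older and Jensen inequalities give $\E[e^{Z_j/c}\mid\cG_j]\le2$ for large enough $c$. \qed

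\subsection{The Filtering Version}
A \emph{filter} computes $\check x(t)$ from $y(0),\dots,y(t)$, and its regret is measured against the steady-state Kalman filter on $g$. Suppose that $A$ is invertible. Restrict attention to admissible attacks for which $w(t)$ is independent of $(x(t),y(0),\dots,y(t))$. Unlike in the filtering results of \cite{MSKDT}, the adversary may know the current noise of every sensor.

\begin{corollary}
Under these assumptions and $2k$-sparse observability, the minimax expected filtering regret is $\Theta(\log N)$ if the system has twins, and $O(1)$ otherwise.
\end{corollary}
\begin{proof}
The relation $\hat x(t+1)=A\check x(t)$ is a bijection between filters and online estimators. It maps the steady-state Kalman filter on $g$ to $f_g$. By the independence of $w(t)$,
\[
\E\big|A^{-1}\big(x(t+1)-\hat x(t+1)\big)\big|^2=\E|x(t)-\check x(t)|^2+\tr\big(A^{-1}QA^{-\top}\big).
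\]
The expected filtering regret thus equals the expected prediction regret, on the window shifted by one, for the system written in the coordinates $A^{-1}x$. This change of coordinates preserves twins and sparse observability. The attacks used for Theorem~\ref{thm:lower} satisfy the independence condition, so Theorems~\ref{thm:lower} and~\ref{thm:main} apply.
\end{proof}

\end{document}
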